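# The Spectrum of Modular Transformed $\mathcal W_3$ Generalised Gibbs Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic modular $S$-transform of a generalised Gibbs ensemble (GGE) is known to be a trace with a deformed Hamiltonian, given as an infinite series of non-commuting local charges. We diagonalise this Hamiltonian for the $\mathcal W_3$ GGE containing $W_0$, for every central charge, at every level of a Verma module and to all orders in the chemical potential. The eigenvalues are labelled by pairs of partitions. They are fixed by one explicit equation of Bethe type, in which the modular transformation only adds a source term. For highest weight states the solution reduces to a residue formula. The same results hold for the higher Boussinesq charges.

## 1 Introduction

A GGE weights the states of a conformal field theory by higher conserved charges as well as by their energy. With $\mathcal W_3$ symmetry, the simplest example contains the zero mode of the spin-3 current. Downing, Karimi, Sengupta, Sudhakar and Watts [1] conjectured that, as a series in $\alpha$,

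$$\mathrm{Tr}_i\big(e^{\alpha W_0}\hat q^{L_0-c/24}\big)\sim\sum_jS_{ij}\,\mathrm{Tr}_j\big(q^{L_0-c/24+t\mathcal W_0}\big),\qquad t=\frac{\alpha\tau^2}{2\pi i}.\tag{1.1}$$

Here $q=e^{2\pi i\tau}$, $\hat q=e^{-2\pi i/\tau}$, and $\mathcal W_0$ is a zero mode on the cylinder. Write $A_{(n)}B$ for the coefficient of the pole of order $n+1$ in an operator product. Their recursion for $\mathcal W$ is then equivalent to

$$\partial_t\mathcal W=\tfrac12\,\mathcal W_{(1)}\mathcal W,\qquad \mathcal W|_{t=0}=W.\tag{1.2}$$

This extension of Dijkgraaf's work [3] has since been proved for an arbitrary current in [2]. Correlators are treated in [4].

Equation (1.1) does not give the energies in the transformed channel. The coefficients of $\mathcal W_0$ do not commute, and each requires more operator products than the last. The spectrum is known for free fermions [5] and at $c=-2$ [6]. In the Lee–Yang model, a thermodynamic Bethe ansatz was proposed in [7]. Karimi [8] embedded the transformed KdV Hamiltonian in a commuting hierarchy and tested this ansatz numerically through cubic order. Ashok, Downing, Karimi, Sudhakar and Tateo [9] constructed differential equations for two Lee–Yang states and checked them at low orders. We know of no all-order result for the $\mathcal W_3$ spectrum away from $c=-2$.

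In this paper we determine that spectrum for all $c$. Like (1.1), our results are identities of formal series in $\alpha$.

Several ideas come from earlier work. Boost and bilocal deformations were introduced for spin chains in [10], and their relation to $T\bar T$ factorisation [11] and Bethe equations is developed in [12]. The divisibility argument of appendix B follows Zakharov and Schulman [13]. Our main equation is modelled on the large-momentum Wiener–Hopf analysis of [14,15], written in a form suggested by Givental's formalism [16]. Fixing a deformed spectral problem by the growing part of its periods is the idea of [9].

Section 2 states the results. Section 3 describes the spectra of commuting local charges of two bosons, and section 4 studies our equation and solves it for the highest weight state. Section 5 combines these to prove the theorems, and section 6 compares them with [1]. Technical arguments are in the appendices.

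## 2 Results

### 2.1 Conventions

We normalise $W$ as in [1]. A highest weight $(h,w)$ is parametrised by momenta $p=(p_1,p_2,p_3)$ with zero sum:

$$\tilde h=h-\tfrac{c-2}{24}=\tfrac12\,p\cdot p,\qquad w=p_1p_2p_3,\qquad P(u)=\prod_l(u-p_l)=u^3-\tilde hu-w .$$

We put $c=2+24(\beta+\beta^{-1})^2$. Vectors in $\mathbb C^3$ are taken modulo $(1,1,1)$ and represented with zero sum. The letters $r,s$ denote positive integers not divisible by 3, and $\operatorname{Res}$ is the coefficient of $u^{-1}$ at large $u$. Define

$$H_s(p)=-\tfrac3s\operatorname{Res}P^{s/3},\qquad H_1=\tilde h,\quad H_2=w .$$

For generic $c$, the classical Boussinesq Hamiltonians quantise to commuting local charges $I_s$ of the $\mathcal W_3$ algebra [17], with $I_1=L_0-c/24$ and $I_2=W_0$. We normalise $I_s$ so that its highest weight eigenvalue has top-degree term $H_s$ (see section 3.4).

Fix $s\ge2$, and let $\mathcal W$ solve (1.2) with the density of $I_s$ as initial value. By [2], equation (1.1) holds with $I_s$ in place of $W_0$ and $t=\alpha\tau^s/2\pi i$. The theorems below hold for every $c$ when $s=2$. For $s>2$ they hold wherever the normalised $I_s$ is defined.

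### 2.2 All states

Take $p$ real with distinct entries. Let $u_a=\pm(\tilde h/3)^{1/2}$, $a=1,2$, be the critical points of $P$, and put $x_a=P(u_a)$. With $B_{2j}$ the Bernoulli numbers, set

$$\Gamma_c(k)=\exp\sum_{j\ge1}\frac{B_{2j}}{2j(2j-1)}\,\frac{1-(1+\beta^2)^{2j-1}-(1+\beta^{-2})^{2j-1}}{k^{2j-1}} .$$

The coefficients of this series are polynomials in $c$. Define a matrix $R(k)$ by

$$\big(R(k)y\big)_a=\Gamma_c(k)\sqrt{\frac{-k}{2\pi}}\int_a\Big(\frac{P(u)}{x_a}\Big)^{-k}\sum_l\frac{y_l}{u-p_l}\,du ,\tag{2.1}$$

where $\int_a$ denotes the Gaussian expansion in $1/k$ about $u_a$.

The leading term is $e_a\cdot y$, where $e_a$ is the unit vector along $\big((u_a-p_l)^{-1}\big)_l$. The $e_a$ are orthogonal eigenvectors of the Hessian of $w$, with eigenvalues $v_a=2u_a$. We use them as a basis, so $R=1+O(1/k)$.

For a partition $\lambda$, put $M(\lambda)=\{\lambda_i-i+\frac12:i\ge1\}$ and

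$$\sum_{m\in M(\lambda)}e^{zm}=\frac1z+\sum_{n\ge1}m_n(\lambda)\frac{z^n}{n!}.$$

Let $L$ be a large parameter, and let $\vartheta(m)$ be a power series in $m/L$ with coefficients in $\mathbb C[[L^{-1},t]]$. We require its constant term to vanish at $L^{-1}=t=0$ and its linear coefficient to be invertible. The regularised sum of $e^{k\vartheta(m)}$ over $M(\lambda)$ is

$$Z_\lambda[\vartheta](k)=\int_{-\infty}^0e^{k\vartheta(m)}dm+\sum_{n\ge1}\frac{m_n(\lambda)}{n!}\,\partial_m^ne^{k\vartheta(m)}\Big|_{m=0},$$

with the integral expanded in $1/k$ at its upper endpoint.

**Theorem 1.** *For each pair of partitions $\mu=(\mu^1,\mu^2)$ there are unique $\vartheta_1,\vartheta_2,y_+$ such that*

$$y(k)=\frac{Lp}{1-3k}-\frac{3k\,tL}{s-3k}\nabla H_s+y_+(k)\tag{2.2}$$

*satisfies*

$$\big(R(k)y(k)\big)_a=Z_{\mu^a}[\vartheta_a](k),\qquad a=1,2.\tag{2.3}$$

*Here $y_+/L$ is a series in $L^{-1}$ and $t$ vanishing at the origin, whose coefficients are polynomials in $k$ without constant term. In (2.3) the rational terms are expanded in $1/k$.*

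*Put $\mathcal E_\mu=y(-s/3)\cdot\nabla H_s$. At level $n$ of the Verma module with momenta $Lp$, and with $t$ replaced by $tL^{1-s}$ in $\mathcal W$,*

$$\det(z-\mathcal W_0)=\prod_{|\mu^1|+|\mu^2|=n}\big(z-L^s\mathcal E_\mu\big).\tag{2.4}$$

At each order in $t$, the left side of (2.4) is polynomial in $h,w,c$. The expansion of the product in $1/L$ therefore terminates, and gives the characteristic polynomial at all momenta. The eigenvalues in any highest weight module are among its roots.

### 2.3 Highest weight states

Put $\epsilon_1=i\beta$, $\epsilon_2=i/\beta$, $\nu_1=\epsilon_2/(\epsilon_1+\epsilon_2)$ and $\nu_2=1-\nu_1$. Consider closed walks made of $\nu_1k$ steps $\epsilon_1$ and $\nu_2k$ steps $-\epsilon_2$, in uniformly random order, with positions $S_0=0,\dots,S_{k-1}$. For a function $F=e^{\ell}$ define

$$D(k)=\Big\langle\prod_{i=0}^{k-1}\frac{F(u)}{F(u+S_i)}\Big\rangle=1+\frac{k(k+1)}{24}\big(2\ell''-k\ell'^2\big)+\cdots.\tag{2.5}$$

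The term $D_n$ with $n$ derivatives is polynomial in $k$ and $c$ (appendix C). This defines $D$ for all values of both.

**Theorem 2.** *Let $F=PG$, where $G=1+O(t)$ is polynomial in $u$ at each order in $t$, and put $\Pi(k)=\operatorname{Res}F^{-k}D(k)$. One can choose $G$ so that*

$$\Pi(r/3)=\delta_{r1}-s\,t\,\delta_{rs}\qquad\text{for all }r.\tag{2.6}$$

*For any such $G$, the eigenvalue of $\mathcal W_0$ on the highest weight state is $-\frac3s\Pi(-s/3)$.*

Each order in $t$ involves only finitely many residues, and there is no restriction on $h$ or $w$.

## 3 Commuting charges of two bosons

### 3.1 Hierarchies

We use the Miura realisation of $\mathcal W_3$ on two bosons [18], with $J_a(z)J_b(0)\sim\delta_{ab}/z^2$. Up to terms containing derivatives, $T=\frac12J\cdot J$ and $W=w(J)$. For generic momenta the Fock space is the Verma module.

Let $V$ be the space of fields of these bosons, allowing infinite sums of increasing weight. Charges are elements of $\mathfrak g=V/\partial V$, with bracket $A_{(0)}B$. *Conjugation* means applying $\exp Y_{(0)}$, with $Y$ of weight at least two.

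We act on the Fock space with momenta $N=(N_1,N_2)$. For $A$ of weight $d$, let $A_n$ be $L^{1-d}$ times its $n$th cylinder mode. Then

$$[A_0,B_n]=(A_{(0)}B)_n,\qquad(\partial A)_n=-\tfrac nLA_n,\qquad(J_{a(1)}A)_0=L\,\partial_{N_a}A_0 .$$

After the substitution $J\to p+J$, the zero mode of $A$ is $L^{1-d}$ times its ordinary zero mode at momenta $Lp+N$.

Fermionising $J_a$ gives commuting bilinear charges $b_{a,n}$ of weight $n+1$, with $b_{a,0}=J_a$. Their eigenvalues are $L^{-n}\mathsf b_{a,n}$, where

$$\chi_a(z)=\sum_{m\in M(\mu^a)}e^{z(m+N_a)}=\frac1z+\sum_{n\ge0}\mathsf b_{a,n}\frac{z^n}{n!}.\tag{3.1}$$

The $\mathsf b_{a,n}$ separate the states and are algebraically independent functions of $(\mu,N)$ [19].

Let $f,g,h$ denote pairs of power series in a variable $\theta$. Write $\theta_a^n$ for the pair with $\theta^n$ in position $a$ and zero in the other. A *hierarchy* is a linear map $f\mapsto Q(f)\in\mathfrak g$ with commuting image, such that

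$$Q(\theta_a^0)=J_a,\qquad Q(\theta_a^n)=\rho_a^{-n}b_{a,n}+\text{higher weights},$$

for fixed nonzero $\rho_a$. Its joint eigenvalues $E(f)$ are simple and are labelled by $\mu$.

By appendix B, any charge commuting with $Q$ is a constant plus some $Q(f)$. In particular $T=Q(\kappa)$, and we call $\kappa$ the *momentum*. The *free* hierarchy with momentum $\kappa$ is $Q(f)=b(f\circ\kappa^{-1})$, where $b(\theta_a^n)=b_{a,n}$. A *change of basis* replaces each $Q(\theta_a^n)$, $n\geq1$, by itself plus charges with higher powers of $\theta$.

### 3.2 Boost and bilocal flows

Choose densities $q_g$ for $Q(g)$ and put $\mathcal D_f=Q(f)_{(0)}$. Commutativity gives $\mathcal D_fq_g=\partial j_{f,g}$, where the current $j_{f,g}$ is taken without constant term. For $f(0)=0$ define

$$\text{boost, with }g(0)=0:\quad\delta Q(f)=j_{f,g};\qquad\quad\text{bilocal:}\quad\delta Q(f)=(j_{f,g}\,q_h)-(q_g\,j_{f,h}).$$

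Round brackets denote normal ordering.

Bilocal flows extend linearly to antisymmetric kernels $\sum(g\otimes h-h\otimes g)$. A kernel has *order* $e$ if it is homogeneous of degree $e$, and its flow then raises weights by at least $e$. We use only $e\ge1$. A kernel is *pure* if it involves one boson and *mixed* otherwise. Since $j_{\kappa,g}=q_g$, bilocal flows preserve $\kappa$.

**Lemma 1.** *These flows preserve commutativity. Up to conjugation, they are independent of the choice of densities, and each boost commutes with all boosts and bilocal flows.*

**Lemma 2.** *Given two hierarchies, one can apply bilocal flows of orders $1,2,\dots$ to the first, and conjugations and changes of basis to the second, so that they become equal.*

The proofs are in appendices A and B.

Let $\mathcal B_g$ and $\mathcal C_{g,h}$ be the derivatives of eigenvalues along the two flows, and put $\mathcal B_{\theta_a^0}=L\partial_{N_a}$. Then $\mathcal B_gE(f)$ is the diagonal matrix element of $(j_{f,g})_0$. For constant $g$ this follows from $j_{f,\theta_a^0}\equiv J_{a(1)}q_f$ modulo total derivatives.

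The zero mode of $(AB)$ is $L^{-1}$ times the constant term at $z=0$ of $\sum_nA_nB_{-n}e^{-nz}$. For $n\ne0$,

$$(j_{f,g})_n(q_h)_{-n}-(q_g)_n(j_{f,h})_{-n}=-\tfrac Ln\big[Q(f)_0,\,(q_g)_n(q_h)_{-n}\big],$$

which has no diagonal matrix elements. Only $n=0$ contributes, giving

$$\mathcal C_{g,h}E(f)=L^{-1}\big(E(h)\,\mathcal B_gE(f)-E(g)\,\mathcal B_hE(f)\big).\tag{3.2}$$

### 3.3 Eigenvalues

We regard the boosted eigenvalues as functions of a *source* $S$, by setting

$$E\big(f;L(\kappa-g),N\big)=e^{\mathcal B_g}E(f).$$

Collect the source, momenta and eigenvalues into

$$y_a(k)=\int_{-\infty}^0S_a'(\theta)e^{k\theta}d\theta+N_a+\sum_{n\ge1}E(\theta_a^n)\frac{k^n}{n!}.\tag{3.3}$$

The constant term of $y(k)\cdot y(-k)$ is $N\cdot N-2E(S)$. Let $\mathcal G$ be the group of linear maps that preserve this form and send each monomial in $k$ to itself plus lower powers.

**Proposition 3.** *For every $O\in\mathcal G$ and every $\kappa$, there is a hierarchy with momentum $\kappa$ whose eigenvalues, for all sources, are the unique solution of*

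$$(Oy)_a=Z_{\mu^a}[\vartheta_a].\tag{3.4}$$

*It is obtained from a free hierarchy by bilocal flows followed by a change of basis.*

*Proof.* The non-positive powers of $k$ in $Z_\lambda[\vartheta]$ determine $\vartheta$, and hence the positive powers. Changing the former changes the latter only at higher order in $L^{-1}$ and $t$. Iteration therefore gives a unique solution.

In a free hierarchy the currents are bilinear, with $j_{f,g}\equiv Q(gf'/\kappa')$ modulo total derivatives. A boost thus replaces $\kappa$ by $\kappa-g$. By (3.1), equation (3.4) holds with $O=1$ and $S_a(\vartheta_a(m))=m+N_a$.

By Lemma 1, equation (3.2) holds at every source. It says that a bilocal flow transports the graph of $E$ along the linear vector field

$$\dot S=E(h)\,g^\circ-E(g)\,h^\circ,\qquad\dot N=E(g)h(0)-E(h)g(0),\qquad\dot E(\theta_a^n)=0\quad(n\ge1),$$

where $g^\circ=g-g(0)$. This preserves $N\cdot N-2E(S)$, so the flow preserves the form of (3.4) and multiplies $O$ by an element of $\mathcal G$. The same is true of a change of basis, which acts inversely on $E$ and $S$.

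The Lie algebra of $\mathcal G$ is spanned by antisymmetric products of the coefficients of $k^i$ and $k^j$, with $i+j>0$. Those with $i,j\ge0$ give the bilocal flows, and the others give the changes of basis. We therefore reach any $O$, order by order.

Changes of basis can be moved past bilocal flows by transforming the kernels. Finally, the initial momentum can be chosen so that the last one is $\kappa$. ∎

### 3.4 The Boussinesq charges

**Lemma 4.** *For generic $c$, the charges $1$, $J_a$ and $I_s(p+J)$ span the constants and a hierarchy, after completion in weight.*

*Proof.* The derivative-free part of $I_s$ is a polynomial $H(\tilde h,w)$ of weight $s+1$. It is nonzero for generic $c$ because it is nonzero in the classical limit.

The terms with one derivative in $[I_s,W_0]=0$ say that the Hessians of $H$ and $w$ commute. In the basis $e_a$ this reads

$$\partial_{\tilde h}^2H=\tfrac13\tilde h\,\partial_w^2H .$$

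Polynomial solutions correspond to arbitrary polynomial Cauchy data on any line of constant $\tilde h$. Taking $\tilde h=0$ shows that there is one solution of each weight $s+1$, proportional to $H_s$, and that these and the constants span all polynomial solutions. Taking the line through $p$ shows that their $n$-jets at $p$ span a space of dimension $2n+1$.

The lowest-weight terms of elements of our span commute with each other. By this count they include $b_{1,1}$ and $b_{2,1}$, so by appendix B none involves both bosons. At weight three the count then gives $b_{1,2}$ and $b_{2,2}$. By appendix B again, every lowest-weight term is a combination of $1$ and the $b_{a,n}$, and the count shows that all of these occur. ∎

## 4 Properties of the equation

Write

$$\Theta(y)=\sum_ly_l\,\partial_{p_l}P^{-k}\,du,\qquad\sigma_s=\frac{\nabla H_s}{1-3k/s}.$$

In this section $\equiv$ means equality modulo $d(P^{-k}\psi)$, where $\psi$ is rational in $u$ with poles only at the $p_l$, and rational in $k$ with poles only at positive integers. Let $(\cdot)_+$ denote the polynomial part. We have $\partial_{p_l}H_s=(P^{s/3})_+(p_l)$, and differentiating $P^{-k}(P^{s/3})_+$ gives

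$$P^{-k}\,d(P^{s/3})_+\equiv\Theta(\sigma_s).\qquad\text{Also}\qquad\operatorname{Res}\Theta(y)\big|_{k=-s/3}=-\tfrac s3\,y\cdot\nabla H_s.\tag{4.1}$$

### 4.1 Dependence on the momenta

For $l\ne m$ we have $\partial_{p_l}\partial_{p_m}P^{-k}=k(\partial_{p_l}-\partial_{p_m})P^{-k}/(p_l-p_m)$. Together with $\Theta(1,1,1)\equiv0$, this gives the derivative in a direction $\xi$:

$$\partial_\xi\Theta(y)\equiv\Theta(kA_\xi y),\qquad A_\xi=-\sum_{\gamma>0}\frac{\gamma\cdot\xi}{\gamma\cdot p}\,\gamma\otimes\gamma.\tag{4.2}$$

The sum is over the positive roots of $sl_3$.

**Lemma 5.** *$R(k)R(-k)^T=1$, so $R\in\mathcal G$.*

*Proof.* The matrix $\Psi=\operatorname{diag}(x_a^{-k})R$ satisfies $\partial_\xi\Psi=k\Psi A_\xi$. Since $A_\xi$ is symmetric, $\Psi(k)\Psi(-k)^T$ is independent of $p$. Its off-diagonal entries are $(x_1/x_2)^{\mp k}$ times series in $1/k$, so they vanish.

To evaluate a diagonal entry, let the two roots of $P$ adjacent to $u_a$ coalesce. The integral (2.1) becomes a beta integral, and row $a$ tends to a unit vector times

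$$\Gamma_c(k)\,\frac{\sqrt{-k}\;\Gamma(-k)}{\Gamma(\frac12-k)} .$$

By Stirling's formula this is the exponential of an odd series in $1/k$. ∎

Proposition 3 now gives the existence and uniqueness in Theorem 1. More generally, add $N$ to the right side of (2.2) and call the resulting value $\mathcal E_\mu(p,N)$.

**Lemma 6.** *$(\partial_p-L\partial_N)\,\mathcal E_\mu(p,N)=0$.*

*Proof.* Taking the residue of (4.2) at $k=-s/3$ gives $\partial_\xi\nabla H_s=-\frac s3A_\xi\nabla H_s$. Hence $(\partial_\xi+kA_\xi)\sigma_s$ is independent of $k$.

Vary $p$ by $\xi$ and $y$ by $-kA_\xi y$. Then $y-L\sigma_1+tL\sigma_s$ remains polynomial, while $y(0)=Lp+N$ and $y(-s/3)\cdot\nabla H_s$ are unchanged. The component $(Ry)_a$ is multiplied by $e^{k\,\delta\log x_a}$, which shifts $\vartheta_a$ by a constant. Uniqueness gives the claim. ∎

### 4.2 The highest weight solution

Appendix C proves that a variation $\delta\ell$ changes $F^{-k}D$ by

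$$-kF^{-k}D\,\delta\ell+\text{total derivative}.\tag{4.3}$$

Take $G=\exp\sum_rg_ru^{r-1}$. At $t=0$, the derivative of $\Pi(r/3)$ with respect to $g_{r'}$ is zero for $r'<r$ and $-r/3$ for $r'=r$. So (2.6) is triangular and can be solved order by order in $t$.

**Lemma 7.** *If $G$ satisfies (2.6), then $L^s\mathcal E_{(\emptyset,\emptyset)}$ equals $-\frac3s\Pi(-s/3)$, evaluated at momenta $Lp$ and coupling $tL^{1-s}$.*

*Proof.* Rescale $u$ by $L$, so that $D_n$ acquires a factor $L^{-n}$.

*A trace.* Put $\Phi(v)=\nu_1e^{\epsilon_1v}+\nu_2e^{-\epsilon_2v}$ and consider

$$\mathsf T=x_a\,F(u)^{-1}\,\Phi(L^{-1}\partial_u).$$

Its symbol has a nondegenerate critical point, located at $(u_a,0)$ when $t=0$. Define $\operatorname{Tr}\mathsf T^k$ as $L/2\pi i$ times the Gaussian expansion of the integral of the symbol of $\mathsf T^k$ about this point. This trace vanishes on commutators and is invariant under linear symplectic changes of variable.

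The quantum Birkhoff normal form [20] conjugates $\log\mathsf T$ to a series $\vartheta_a(-\hat n)$ in a harmonic oscillator $\hat n$, with levels $\frac12,\frac32,\dots$. For linear $\vartheta_a$, Mehler's formula gives $\operatorname{Tr}\mathsf T^k=Z_\emptyset[\vartheta_a]$. Nonlinear terms are generated on both sides by differentiating with respect to the linear coefficient, so the equality holds in general. The sign of the Gaussian integral is immaterial, since $Z_\emptyset[\vartheta(-m)]=-Z_\emptyset[\vartheta(m)]$.

We can also compute the trace from the symbol (C.1). The terms containing $\partial_v$ integrate to zero. The beta integral $\int\Phi^kdv$ has expansion $\sqrt{2\pi/k}\,\Gamma_c(k)$. Hence

$$Z_\emptyset[\vartheta_a]=-\frac{L\,\Gamma_c(k)}{\sqrt{-2\pi k}}\int_a(F/x_a)^{-k}D\,du.\tag{4.4}$$

*Reduction.* By appendix C, each order of $F^{-k}D$ is a $\mathbb C[k]$-linear combination of terms $(k)_jP^{-k-j}u^i$, where $(k)_j=k(k+1)\cdots(k+j-1)$. Expand these in partial fractions.

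For $n\geq2$, differentiating $(u-p_l)^{1-n}P^{-k}$ reduces $(k)_n(u-p_l)^{-n}P^{-k}$ to terms of the same type with smaller $n$. The poles therefore contribute $\Theta$ of a polynomial in $k$.

Expand the polynomial part in the derivatives of $(P^{n/3})_+$, $n\ge1$. Terms with $3\mid n$ are exact, and the others are given by (4.1). Thus

$$F^{-k}D\,du\equiv\Theta(\bar y),\qquad\bar y=\sum_r\tau_r\sigma_r+\text{polynomial in }k,\tag{4.5}$$

with constants $\tau_r$. Taking residues at $k=r/3$ gives $r\tau_r=\Pi(r/3)$. By (2.6), $\tau_1=1$, $\tau_s=-t$, and the other $\tau_r$ vanish.

Write the exact term in (4.5) as $d(P^{-k}\psi)$. At $k=0$ we have $D=1$, so $\psi=u+\text{const}$. By appendix C, $\partial_kD|_{k=0}$ is a total derivative. The residues at $u=p_l$ of the terms linear in $k$ then give $\bar y(0)=p$.

So $y=L\bar y$ has the form (2.2), and by (4.4) it solves (2.3) for empty partitions. The residue of (4.5) at $k=-s/3$ gives the claim. ∎

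### 4.3 The first two orders for $W_0$

For $s=2$, conditions (2.6) are solved by $G=1+3tu+O(t^2)$. For $F=P$, equation (2.5) and appendix C give

$$D(-\tfrac23)=1+\Big(\frac{\tilde h}{27}-\frac{c+30}{12960}\Big)u^{-4}+O(u^{-5}).$$

Using (4.3), we find

$$-\tfrac32\Pi(-\tfrac23)=w+\frac t3\Big(\tilde h^2-\frac{\tilde h}3+\frac{c+30}{1440}\Big)+O(t^2).\tag{4.6}$$

On the other hand, $\mathcal W_0=W_0+\frac t3\hat\Lambda_0+O(t^2)$, where $\hat\Lambda_0$ is the spin-3 KdV charge [1]. Its highest weight eigenvalue is

$$h^2-\frac{c+2}{12}h+\frac{c(5c+22)}{2880}=\tilde h^2-\frac{\tilde h}3+\frac{c+30}{1440}.$$

So (4.6) is the true eigenvalue through first order in $t$. We use this in the next section to fix the hierarchy completely.

## 5 Proof of the theorems

### 5.1 The modular transformation is a boost

Suppose that the initial value of $\mathcal W$ represents $H+\xi\cdot J+Q(f)$, where $H$ and $\xi$ are constant and $f(0)=0$. The operator $J_{a(1)}$ is a derivation of all products. We can therefore write the solution of (1.2) as

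$$\mathcal W=H+\xi\cdot J+\tfrac t2\,\xi\cdot\xi+e^{t\,\xi\cdot J_{(1)}}X(t),\qquad\partial_tX\equiv\tfrac12X_{(1)}X\pmod\partial .$$

Skew-symmetry of the operator product gives $j_{f,f}\equiv\frac12q_{f(1)}q_f$. Thus $X(t)$ is a density of $Q(f)$ boosted along $f$. By Lemma 1, the eigenvalues of $\mathcal W_0$ are

$$LH+\xi\cdot N+\tfrac12tL\,\xi\cdot\xi+E\big(f;\,L(\kappa-tf),\,N+tL\xi\big).\tag{5.1}$$

Put $f_s=(e^{-s\theta/3}-1)\nabla H_s$. Let $Q^\circ$ be the hierarchy of Proposition 3 with $O=R$ and $\kappa=f_1$. This is allowed because $e_a\cdot p\ne0$.

A source $f_s$ contributes $\sigma_s$ to (3.3), and $y_+(-s/3)\cdot\nabla H_s=E(f_s)$. Also

$$\sigma_1(-s/3)\cdot\nabla H_s=H_s,\qquad\sigma_s(-s/3)=\tfrac12\nabla H_s .$$

Hence (5.1), applied to $H_s+\nabla H_s\cdot J+Q^\circ(f_s)$, is exactly $\mathcal E_\mu(p,N)$. It remains to show that these charges are conjugate to $I_s(p+J)$. We take $c$ generic and begin with $s=2$.

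### 5.2 The first possible discrepancy

Undo the final change of basis in Proposition 3, and let $\kappa,f$ be the functions that now represent $f_1,f_2$. At $\theta=0$ the ratio $f_a'/\kappa_a'$ equals $v_a=2u_a$. Call its derivative there $v_a'$.

By (4.6) and Lemmas 6 and 7, the highest weight eigenvalue at $t=0$ is $L^{-2}w(Lp+N)$. Its $N_a^3$ coefficient is proportional to $v_a'$, and also to the product of the three entries of $e_a$. Hence $v_a'\ne0$.

By Lemmas 2 and 4, some sequence of bilocal flows takes $Q^\circ$ to a hierarchy $Q$ for which, up to conjugation,

$$W(p+J)=w+\nabla w\cdot J+Q(f+\varphi),\qquad\varphi=O(\theta^2).$$

Assign a *depth* to each term in these data:

- $n+1$ to a term $\theta^n$ in $\varphi$;
- $e+2$ to a mixed kernel of order $e$;
- $e+3$ to a pure kernel of order $e$.

Suppose the data do not all vanish. Let $d\ge3$ be the least depth occurring for any $p$, and take such a $p$.

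We first compute the effect of these terms. Let $g=\theta_a^i$, and let $\bar a$ be the other index. Since $\mathcal B_gE(\kappa)=E(g)$, we can subtract $v_a\kappa$ from $f$. By (3.2), through order $L^{-2}$ the eigenvalue $E(f)$ differs from its free value only by

$$L^{-1}(v_1-v_2)\big(\lambda_1N_1E(\theta_2)+\lambda_2E(\theta_1)N_2\big),$$

where $\lambda_1,\lambda_2$ are the mixed kernel coefficients of order one. In the free case $\mathcal B_gE(f)=E(gf'/\kappa')$. Applying $\mathcal B_g$ therefore gives

$$\mathcal B_gE(f)=v_aE(g)+v_a'E(\theta g)+\lambda L^{-1}N_{\bar a}E(g)+\lambda'\delta_{i0}E(\theta_{\bar a})+O(L^{-i-2}),\tag{5.2}$$

with $\lambda,\lambda'$ independent of $i$.

Insert (5.2) in (3.2). For a pure kernel, the first and third terms cancel by antisymmetry. For a mixed kernel, the first term leads and gives a factor $v_1-v_2$.

The difference between the eigenvalues of $Q(f+\varphi)$ and $Q^\circ(f)$ thus begins with $L^{1-d}(\Delta^1+\Delta^2+\Delta^{12})$. Here $\Delta^{12}$ is bilinear in the $\mathsf b_{1,i}$ and $\mathsf b_{2,j}$, and

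$$\Delta^a=\varphi_a\mathsf b_{a,d-1}+\sum_{i+j=d-2}K^a_{ij}\,\mathsf b_{a,i}\mathsf b_{a,j}.\tag{5.3}$$

The number $\varphi_a$ is a nonzero multiple of the coefficient of $\theta_a^{d-1}$ in $\varphi$. The symmetric polynomial $K^a=\sum K^a_{ij}\theta^i\theta'^j$ is a nonzero multiple of $(\theta-\theta')$ times the pure kernel of depth $d$. If the pure kernels of depth $d$ vanish, $\Delta^{12}$ is given by $(v_1-v_2)$ times the mixed one. So $\Delta^1,\Delta^2,\Delta^{12}$ cannot all vanish.

### 5.3 There is no discrepancy

Both sets of eigenvalues, including their constant and linear terms, are annihilated by $\partial_p-L\partial_N$. For $Q^\circ$ this is Lemma 6. For $W$ it holds because the Boussinesq charges depend only on $Lp+N$ and have simple joint spectrum. The difference vanishes at all earlier orders in $1/L$ for every $p$, so its leading term is independent of $N$.

Now $\partial_{N_a}\mathsf b_{a,0}=1$ and $\partial_{N_a}\mathsf b_{a,n}=n\mathsf b_{a,n-1}$. Algebraic independence gives $\Delta^{12}=0$ and $(\partial_\theta+\partial_{\theta'})K^a=0$, and fixes $\varphi_a$ in terms of $K^a$. For odd $d$, symmetry forces $K^a=0$, and we have a contradiction.

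For even $d$ there is one solution for each $a$:

$$\Delta^a=C_a\,[z^{d-2}]\,\chi_a(z)\chi_a(-z).$$

On the empty partition $\chi_a(z)\chi_a(-z)=-1/(4\sinh^2\frac z2)$, whose coefficient of $z^{d-2}$ is $(d-1)B_d/d!\ne0$. The highest weight eigenvalues agree by section 4.3, so

$$C_1+C_2=0 .$$

Next repeat section 5.2 with the sources $L(\kappa-tf-t\varphi)$ and $L(\kappa-tf)$. At leading order the boost has three effects:

- it multiplies $E(\theta_a^n)$ by $(1-tv_a)^{-n}$;
- it multiplies $v_a'$ by $(1-tv_a)^{-2}$;
- it multiplies the $\varphi$ term by a further factor $1+tv_a/(1-tv_a)$, because $\varphi$ also enters the source.

Thus $\Delta^a$ is multiplied by $(1-tv_a)^{-d}$, while the remaining term is still bilinear in the two species.

By section 4.3, Lemma 6 and (5.1), the highest weight eigenvalues also agree at first order in $t$, for all $N$. On the highest weight state $\mathsf b_{a,n}$ is a polynomial of degree $n+1$ in $N_a$, so the bilinear term cannot cancel a constant. Hence

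$$v_1C_1+v_2C_2=0 .$$

Since $v_1\ne v_2$, both $C_a$ vanish, which is again a contradiction. Therefore $Q=Q^\circ$ and $\varphi=0$.

Return to the original basis. For any $s$, the charge $I_s(p+J)$ is now conjugate to $H_s+\nabla H_s\cdot J+Q^\circ(f_s+\varphi_s)$ for some $\varphi_s$. The same argument shows that the leading term of $E(\varphi_s)$ is independent of $N$. That term is linear in the $\mathsf b_{a,n}$, so $\varphi_s=0$.

This proves (2.4) for generic $c$. At each order the right side is polynomial in $c$, so the identity extends to every $c$ at which the left side is defined. Theorem 2 follows from Lemma 7, and extends to all $h,w$ because both sides are polynomial in them at each order in $t$. ∎

## 6 Perturbative tests

The proof used only the highest weight eigenvalue through order $t$, so higher orders and excited states give independent tests. We take $s=2$.

**Second order.** Modulo total derivatives, $F^{-k}D_2$ equals $\frac1{24}k(k+1)\ell''F^{-k}$. Conditions (2.6) give

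$$\log G=3tu+t^2\big(\tfrac12\tilde h-\tfrac1{12}\big)+O(t^3).$$

The coefficient of $t^2$ in Theorem 2 is then

$$w\big(\tfrac13\tilde h-\tfrac1{18}\big)+w\big(\tfrac23\tilde h-\tfrac5{18}\big)=w\Big(h-\frac{c+6}{24}\Big).$$

In [1] the corresponding term of $\mathcal W_0$ is the spin-4 Boussinesq charge, which has exactly this eigenvalue.

**Level one.** The traces given in [1] show that $W_0$ has eigenvalues

$$w\pm\sqrt{\tfrac43\tilde h+\tfrac{c-2}{72}} .$$

Theorem 1 gives the leading splitting $v_a=\pm2(\tilde h/3)^{1/2}$.

A variation $\delta c$ multiplies $R$ by $1-\delta c/(288k)+O(k^{-3})$. In the notation of section 5 this is a change of depth four, and $v_a'/\rho_a^2=-1/u_a$. It shifts the eigenvalues by

$$\sum_a\frac{\delta c}{288\,u_a}\Big(\mathsf b_{a,1}^2-\mathsf b_{a,0}\mathsf b_{a,2}+\tfrac13\mathsf b_{a,3}\Big).$$

The bracket is $\frac1{240}$ for the empty partition and $\frac1{240}+1$ for a single box. The resulting shift $\delta c/(288u_a)$ agrees with the expansion of the square root.

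## 7 Outlook

We have found the spectrum of the Hamiltonian in (1.1) to all orders. Neither $R$ nor the set of quantum numbers depends on the chemical potential, which enters only through (2.2). For the module of lowest conformal weight, Theorem 2 gives the ground state energy in the transformed channel, exactly in $c$. This is the input needed for the Cardy-like formula suggested in [1].

We have not addressed convergence, or the non-perturbative states found in the free theories [5,6]. For a degenerate module, one would also like a rule selecting the roots of (2.4) that survive in the irreducible quotient.

The definition of $R$ extends to $\mathcal W_N$. Our proof would then need $N-1$ independent conditions on the constants $C_a$ in place of the two used here.

## A Proof of Lemma 1

Applying $\partial$ shows that $\mathcal D_\gamma j_{f,g}=\mathcal D_fj_{\gamma,g}$ for any function $\gamma$. For either flow put $X_f=\delta Q(f)$. Then

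$$\mathcal D_fX_\gamma-\mathcal D_\gamma X_f=\partial\Omega_{f,\gamma},$$

where $\Omega=0$ for a boost and $\Omega_{f,\gamma}=(j_{\gamma,g}j_{f,h})-(j_{f,g}j_{\gamma,h})$ for a bilocal flow. Commutativity to a given order in the flow parameter defines the currents to that order, and this identity gives commutativity at the next.

Replacing $q_g$ by $q_g+\partial Y$ adds $\mathcal D_fY$ to $j_{f,g}$. Modulo total derivatives, this changes the boost by $\mathcal D_fY$ and the bilocal flow by $\mathcal D_f(Yq_h)$. Both changes are conjugations. The same holds for $q_h$.

Let $\delta_\gamma$ be the boost along $\gamma$, and put $U=q_{\gamma(1)}$. We have $[U,\partial]=\mathcal D_\gamma$ and $\delta_\gamma\mathcal D_f=[U,\mathcal D_f]$. By skew-symmetry we may choose

$$\delta_\gamma q_g=Uq_g-j_{\gamma,g},\qquad\text{which gives}\qquad\delta_\gamma j_{f,g}=Uj_{f,g}.$$

Under the other flow, skew-symmetry gives $\delta j_{f,\gamma}\equiv\Omega_{f,\gamma}+UX_f$ modulo total derivatives. The commutator of the two flows on $Q(f)$ is therefore

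$$\Omega_{f,\gamma}+UX_f-\delta_\gamma X_f .$$

For two boosts this is zero. For a bilocal flow, use

$$U(AB)=(UA\,B)+(A\,UB)+(\mathcal D_\gamma A)_{(0)}B .$$

All terms cancel except $(\mathcal D_\gamma j_{f,g})_{(0)}q_h$. Modulo total derivatives this equals $\mathcal D_f\big((j_{\gamma,g})_{(0)}q_h\big)$, which is a conjugation. ∎

## B Proof of Lemma 2

Write $\mathfrak g=\mathbb C\oplus\mathfrak g_1\oplus\mathfrak g_2\oplus\mathfrak m$, where $\mathfrak g_a$ involves only boson $a$ and $\mathfrak m$ involves both. Each summand is preserved by the operators $\operatorname{ad}b_{a,m}$.

Filter $\mathfrak g_a$ by the number $n$ of fermion pairs. The $n$th graded piece consists of polynomials in momenta $z_1,\dots,z_n$ and $z_1',\dots,z_n'$, antisymmetric in each set, modulo $\Sigma_1$, where

$$\Sigma_m=\sum_i\big(z_i^m-z_i'^m\big).$$

On this piece $\operatorname{ad}b_{a,m}$ is multiplication by $\Sigma_m$. Since $\Sigma_2\ne0$ for $n\ge2$, the kernel of $\operatorname{ad}b_{a,2}$ on $\mathfrak g_a$ is spanned by the $b_{a,m}$.

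On $\mathfrak m$, the operator $\operatorname{ad}b_{1,1}$ differentiates the first boson. It is injective, with cokernel $\mathfrak g_1\otimes\mathfrak g_2$. So $1$ and the $b_{a,m}$ span their own centraliser.

Rescale so that $\rho_a=1$. Suppose that two hierarchies first differ at relative weight $e\ge1$, by $X(f)$. Then

$$[b(f),X(g)]=[b(g),X(f)].\tag{B.1}$$

We remove each component of $X$ in turn.

**The component in $\mathfrak g_a$.** Let $X(\theta_a^2)$ have top degree $n\geq2$. By (B.1), $X(\theta_a^3)$ has the same top degree, and their symbols $X_2,X_3$ satisfy $\Sigma_3X_2=\Sigma_2X_3$.

For $n\ge3$, the quadratic form $\Sigma_2$ has rank $2n-2\ge4$ modulo $\Sigma_1$, so it is irreducible. It does not divide $\Sigma_3$, as the triples $(1,5,6)$ and $(2,3,7)$ show. Hence it divides $X_2$, and a conjugation lowers $n$.

For $n=2$ we have $\Sigma_2\propto(z_1-z_1')(z_1-z_2')$. Modulo $\Sigma_2$, antisymmetry makes $X_2$ determined by its restriction to $z'=z$. This restriction is $(z_1-z_2)$ times an antisymmetric polynomial. A pure bilocal flow contributes a nonzero multiple of

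$$(z_1-z_2)\big(g(z_1)h(z_2)-h(z_1)g(z_2)\big).$$

So a bilocal flow and a conjugation lower $n$ to one.

Now $X(\theta_a^2)$ is bilinear. By (B.1) every $X(f)$ commutes with $b_{a,2}$, and is removed by a change of basis.

**The component in $\mathfrak m$.** By (B.1), the class of $X(\theta_1)$ in $\mathfrak g_1\otimes\mathfrak g_2$ is annihilated by both $\operatorname{ad}b_{a,2}$. It is therefore a combination of the $b_{1,i}\otimes b_{2,j}$, which is what mixed bilocal flows produce. After such a flow and a conjugation, $X(\theta_1)=0$. Then (B.1) and the injectivity of $\operatorname{ad}b_{1,1}$ give $X=0$.

Induction on $e$ completes the proof. ∎

## C The walk average

**Polynomiality.** Let $\mathcal P(m,n)$ be the average in (2.5) for $m$ steps $\epsilon_1$ and $n$ steps $-\epsilon_2$, without requiring the walk to close. A product of sums $\sum_iS_i^j$ expands into sums over tuples of distinct steps with constraints on their order. The probability of each ordering is independent of $m$ and $n$. Each coefficient of $\mathcal P$ is therefore a polynomial in the power sums of the steps, including $m+n$.

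For closed walks these power sums are $k$ times polynomials in $\epsilon_1,\epsilon_2$. Reversing the walk shows that $D$ is even in the steps, and exchanging the two kinds of step then shows that it is symmetric. Since $\epsilon_1\epsilon_2=-1$, it is polynomial in $k$ and

$$\varsigma=(\epsilon_1+\epsilon_2)^2=\frac{2-c}{24}.$$

**Variation.** Each of the $k$ vertices of a closed walk can serve as its base point. This gives (4.3) when the numbers of steps are integers, and hence in general.

At $k=0$ we have $D=1$. The term linear in $k$ in (4.3) then says that $\partial_kD|_{k=0}$ has zero variational derivative, so it is a total derivative.

**The symbol.** Expanding the $k$th power as a sum over walks, the symbol of $(F^{-1}\Phi(\partial_u))^k$, with derivatives ordered to the right, is

$$F^{-k}\,\mathcal P\Big(\nu_1k+\frac{\partial_v}{\epsilon_1+\epsilon_2},\;\nu_2k-\frac{\partial_v}{\epsilon_1+\epsilon_2}\Big)\Phi(v)^k.\tag{C.1}$$

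At each order, both the symbol and (C.1) are $F^{-k}\Phi^k$ times polynomials in $k$. The formula therefore holds for all $k$.

**Divisibility.** Write $\mathcal P=\sum_jF^{-j}\mathcal P_j$, with $\mathcal P_j$ of degree $j$ in the derivatives of $F$. For $k=0,-1,\dots,1-j$, the symbol contains no negative powers of $F$, so the $\mathcal P_j$ term of (C.1) vanishes.

It follows that $\mathcal P_j(\nu_1k,\nu_2k)=0$ at these values. For $k=0$ this is immediate. For $k<0$, regard the $\epsilon_i$ as independent positive numbers and integrate over real $v$.

Thus $\mathcal P_j(\nu_1k,\nu_2k)$ is divisible by $(k)_j$. Expanding $(k)_jF^{-k-j}$ in powers of $F-P$ gives the form used in Lemma 7.

**Low moments.** Put $\pi_j=\sum_iS_i^j$. The area $\pi_1$ has a Gaussian binomial coefficient as its generating function. The averages $\langle\pi_j\rangle$ follow by assigning independent uniform times to the steps. One finds

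$$\langle\pi_1^2\rangle=-\frac{k^2(k+1)}{12},\qquad\langle\pi_2\rangle=-\frac{k(k+1)}6,$$

$$\langle\pi_1^4\rangle=\frac{k^3(k+1)\big(k(5k+7)+2(k+1)\varsigma\big)}{240},\qquad\langle\pi_4\rangle=\frac{k(k+1)\big(3(k+1)+\varsigma\big)}{30}.$$

The first line gives (2.5).

Let $\bar\pi_j$ be the power sums of the positions measured from their mean. Averaging over the base point gives

$$\langle\pi_1^4\rangle=k^3\langle\bar\pi_4\rangle,\qquad\langle\pi_1^2\pi_2\rangle=\langle k\bar\pi_2^2+k^2\bar\pi_4\rangle,$$

$$\langle\pi_2^2\rangle=\langle\pi_1\pi_3\rangle=\langle3\bar\pi_2^2+k\bar\pi_4\rangle,\qquad\langle\pi_4\rangle=\langle2\bar\pi_4+6\bar\pi_2^2/k\rangle .$$

At $k=-\frac23$ these yield

$$\langle\bar\pi_4\rangle=\frac{3\varsigma-11}{3240},\qquad\langle\bar\pi_2^2\rangle=\frac{15\varsigma+1}{14580},\qquad\langle\pi_4\rangle=-\frac{1+\varsigma}{135}.$$

For $F=u^3$, the coefficient of $u^{-4}$ in $D(-\frac23)$ is then

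$$\tfrac1{24}\big\langle81\pi_1^4+162\pi_1^2\pi_2+27\pi_2^2+72\pi_1\pi_3+18\pi_4\big\rangle=\tfrac1{24}\big\langle189\bar\pi_2^2-18\bar\pi_4+18\pi_4\big\rangle=-\frac{c+30}{12960}.$$
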